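\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Argmin}{Argmin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bias}{bias}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZC}{\mathcal Z}
\newcommand{\PC}{\mathcal P}
\newcommand{\SC}{\mathcal S}
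\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathsf E}
\newcommand{\lowE}{\underline{\mathcal E}}
\newcommand{\upE}{\overline{\mathcal E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{\sffamily Superreflexivity Is Necessary and Sufficient for\\
Regularized Learning in Feature Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Banach spaces of features in which regularized empirical
risk minimization can learn with convex Lipschitz losses and vector-valued
outputs: they are exactly the superreflexive ones. In any other space, every
penalty has worst-case excess risk at least $1/4$ on the unit ball at every
sample size. The penalty need not be convex and may act on probability
measures, so that sieves and Gibbs posteriors are covered. If the regularizer
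is bounded on bounded sets, the scheme is even inconsistent for one fixed
distribution. We also characterize the individual regularizers that are
uniformly consistent on a bounded convex set, by a compactness property of
approximate minimizers. As an application, we exhibit a convex model that is
uniformly learnable, but not by any penalized scheme.
\end{abstract}

\section{Introduction}

Many learning tasks consist in selecting a point of a Banach space $\FF$ of
features so as to
\begin{equation}\label{e:risk}
\underset{u\in\FF}{\text{infimize}}\;\;R(u),\qquad
R(u)=\int_{\ZC}\ell(z,u)\,P(\mathrm dz),
\end{equation}
where $P$ is known only through an independent sample $Z_1,\dots,Z_n$. In
supervised learning with outputs in a Banach space $\mathsf Y$, one has
$z=(x,y)$, and $\ell(z,u)$ is the cost of the prediction $\Phi(x)^*u$, where
$\Phi$ is an operator-valued feature map. If the cost is convex and Lipschitz
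and $\Phi$ is bounded, then $\ell(z,\cdot)$ is convex and Lipschitz. Every such
$\ell$ arises in this way, with $\mathsf Y=\FF$. The standard estimator solves
\begin{equation}\label{e:tikh}
\underset{u\in\FF}{\text{minimize}}\;\;R_n(u)+\lambda_nG(u),\qquad
R_n(u)=\frac1n\sum_{i=1}^n\ell(Z_i,u),
\end{equation}
for a regularizer $G$ and a vanishing sequence $(\lambda_n)$. The regularizer
cannot be omitted, even on the ball of a Hilbert space \cite{SSSS,Feld}.

Combettes, Salzo, and Villa \cite{CSV} sought minimal conditions under which
\eqref{e:tikh} is consistent. They proved consistency when $\FF$ is reflexive,
$\FF^*$ has nontrivial Rademacher type, and $G$ is totally convex on bounded
sets. Later work on learning in Banach spaces, for instance
\cite{KBP,SLS,JR}, has provided further sufficient conditions and rates. The
present paper answers the two converse questions. In which spaces does some
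regularizer work? Which regularizers work?

Superreflexivity is known to govern two neighboring problems: the existence of
continuous uniformly convex functions \cite{BGHV}, and convex learning against
an adversary \cite{ST,SST}. Neither fact restricts what \eqref{e:tikh} can do
with independent data and a general $G$. For such data, the classical
obstruction comes from linear losses, and it only requires $\FF^*$ to have
nontrivial type. This is strictly weaker than superreflexivity \cite{James78},
and it is sufficient for scalar outputs, by the contraction principle
\cite[Theorem~4.12]{LT}. The lower bounds of \cite{SSSS,Feld,BL} concern absent
or weak regularization. In multiclass classification, regularization is known
not to be a universal method \cite{DS,Asil}, but the examples have no convex
structure. To our knowledge, no earlier result excludes all regularizers in a
learnable convex model.

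Our results can be summarized as follows.
\begin{itemize}
\item A universally consistent scheme \eqref{e:tikh} with $G$ bounded on
bounded sets exists if and only if $\FF$ is superreflexive.
\item Uniform guarantees obey a dichotomy. Either a power of an equivalent norm
learns at a polynomial rate, or no penalty at all achieves excess risk below
$1/4$. Nonconvexity, randomization, and data-driven selection from a finite
list of penalties do not help.
\item For every regularizer on a bounded convex set, the limiting worst-case
excess risk is bounded above and below in terms of a bias and a measure of
noncompactness. This identifies the exact condition that replaces total
convexity.
\item Regularization is not a universal method for convex learning.
\end{itemize}

Section~\ref{s:2} collects the background. Section~\ref{s:3} is deterministic;
it shows that, outside superreflexive spaces, every penalty is flat on
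arbitrarily large configurations of a prescribed shape. The main theorems are
stated and proved in Section~\ref{s:4}. The Appendix contains two extraction
lemmas and the analysis of an averaging estimator.

\section{Notation and basic facts}\label{s:2}

Throughout, $\FF$ is a separable real Banach space, $B(\rho)$ is its closed
ball of radius $\rho$ about $0$, and $d_C$ is the distance to a set $C$. We
write $\HH$ for the set of convex $1$-Lipschitz functions from $\FF$ to
$[0,+\infty[$. For a function $J$ with finite infimum and $\delta>0$, we set
$\Argmin^\delta J=\{J\leq\inf J+\delta\}$.

\medskip\noindent\textbf{Regularizers and penalties}

\noindent
A \emph{regularizer} is any function $G\colon\FF\to[0,+\infty]$ with
$\dom G=\{G<+\infty\}\neq\varnothing$. Let $\PC$ be the set of Borel probability
measures on $\FF$ with a finite first moment. For $\mu\in\PC$, we write
$\mu(f)=\int f\,\mathrm d\mu$ and denote the barycenter by $\bar\mu$. A
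\emph{penalty} is any function $\Psi\colon\PC\to[0,+\infty]$ that is finite
somewhere, and $f+\Psi$ stands for $\mu\mapsto\mu(f)+\Psi(\mu)$. A regularizer
$G$ is identified with the penalty equal to $G(u)$ at the Dirac mass at $u$ and
to $+\infty$ at measures that are not Dirac masses. Another example is a multiple
of the relative entropy with respect to a prior in $\PC$; the minimizer of
$R_n+\Psi$ is then a Gibbs posterior.

\medskip\noindent\textbf{Geometry of Banach spaces}

\noindent
The space $\FF$ is \emph{superreflexive} if every Banach space finitely
representable in it is reflexive. In that case, by the theorems of Enflo
\cite{Enflo} and Pisier \cite{Pisier}, there exist $q\in[2,+\infty[$, $c>0$, and
an equivalent norm $\norm{\cdot}_\circ$ such that
\begin{equation}\label{e:pisier}
(\forall u,v\in\FF)\quad
\Big\lVert\frac{u+v}2\Big\rVert_\circ^q+c\norm{u-v}^q
\leq\frac{\norm u_\circ^q+\norm v_\circ^q}2 .
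\end{equation}
Let $\theta\in\left]0,1\right]$. A \emph{$\theta$-ladder of length $M$} consists
of points $v_0,\dots,v_M\in\FF$ and functionals $a_1,\dots,a_M\in\FF^*$ of norm
at most $1$ such that
\begin{equation}
a_t(v_i)=\theta\;\text{ if }t>i,\qquad a_t(v_i)=0\;\text{ if }t\leq i.
\end{equation}
A set \emph{contains} the ladder if it contains its points. By a theorem of James
\cite{James72} (see also \cite[Part~4]{Beau}), if $\FF$ is not superreflexive,
then $B(1)$ contains $\theta$-ladders of every length, for every $\theta<1$.

\medskip\noindent\textbf{Ramsey's theorem}

\noindent
Given integers $k$ and $p$, there is $Q$ such that, whenever the three-element
subsets of a set of size at least $Q$ are colored with $k$ colors, some subset of
size $p$ is \emph{homogeneous}: all its triples have the same color \cite{Ramsey}.

\section{Penalized problems in Banach spaces}\label{s:3}

\subsection{Uniform well-posedness}

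In this subsection, $K$ is a nonempty bounded convex subset of $\FF$.

\begin{definition}\label{d:kappa}
Let $G$ be a regularizer with $\dom G\subset K$. Its \emph{bias} is
\begin{equation}
\bias(G)=\inf_{\delta>0}\,\sup\big\{h(u)-\inf h(K)\;\big|\;
h\in\HH,\ u\in\Argmin^\delta(h+G)\big\}.
\end{equation}
Its \emph{index of noncompactness} $\kappa(G)$ is the supremum of the numbers
$\varepsilon>0$ with the following property: for all $\delta>0$ and $N\in\NN$,
there is $h\in\HH$ such that $\Argmin^\delta(h+G)$ contains $N$ points at mutual
distances greater than $\varepsilon$. If there is no such number, $\kappa(G)=0$.
\end{definition}

The condition $\kappa(G)=0$ is a version of well-posedness in the sense of Furi
and Vignoli \cite{FV}, made uniform over $\HH$. Since $t\HH\subset\HH$ for
$t\in\left]0,1\right]$, the function $\lambda\mapsto\kappa(\lambda G)$ is
nonincreasing. For convex $G$, the condition becomes a finite form of the nearly
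uniform convexity of Huff \cite{Huff}.

\begin{proposition}\label{p:jensen}
Let $G$ be convex and Lipschitz on $\dom G=K$. Then $\kappa(\lambda G)=0$ for every
$\lambda>0$ if and only if, for every $\varepsilon>0$, there exist $N\geq1$ and
$\delta>0$ such that, for all $u_1,\dots,u_N\in K$,
\begin{equation}\label{e:jensen}
\min_{i\neq j}\norm{u_i-u_j}>\varepsilon\quad\Rightarrow\quad
G\Big(\frac1N\sum_{i=1}^Nu_i\Big)\leq\frac1N\sum_{i=1}^NG(u_i)-\delta .
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{e:jensen}. Then $\Argmin^{\lambda\delta/2}(h+\lambda G)$ cannot
contain $N$ points at mutual distances greater than $\varepsilon$, since the value
of $h+\lambda G$ at their mean would be below its infimum. Hence
$\kappa(\lambda G)\leq\varepsilon$.

Conversely, suppose that the condition fails for some $\varepsilon$. Extend $G|_K$
to a convex $L$-Lipschitz function on $\FF$, with $L>0$, and set $\lambda=1/L$.
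Given $N$ and $\delta$, take $u_1,\dots,u_N\in K$, at mutual distances greater than
$\varepsilon$, whose mean $\bar u$ satisfies
$N^{-1}\sum_iG(u_i)-G(\bar u)<\delta/(\lambda N)$. Let $g$ be a subgradient of the
extension at $\bar u$. The function $D=G-G(\bar u)-g(\cdot-\bar u)$ is nonnegative
and $\lambda\sum_iD(u_i)<\delta$. Set $h=\lambda\max\{\sup g(K)-g,0\}\in\HH$. On
$K$, $h+\lambda G$ differs from $\lambda D$ by a constant. Thus every $u_i$ is in
$\Argmin^\delta(h+\lambda G)$, and $\kappa(\lambda G)\geq\varepsilon$.
\end{proof}

\subsection{A flatness theorem for arbitrary penalties}

Given a $\theta$-ladder of length $M$ and an interval of integers
$I\subset\{0,\dots,M\}$, define
\begin{equation}\label{e:hI}
h_I(u)=\max\Big\{\max_{t\leq\min I}\abs{a_t(u)},\;
\max_{t>\max I}\abs{a_t(u)-\theta}\Big\},
\end{equation}
an empty maximum being $0$. Then $h_I\in\HH$, $h_I\leq\norm\cdot+1$, and
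$h_I(v_i)=0$ for $i\in I$. Moreover, $I'\subset I$ implies $h_I\leq h_{I'}$.

The next result produces a single function $h$ for which $h+\Psi$ has many
approximate minimizers. Seen through suitable functionals $b_0,\dots,b_N$, the
$j$th minimizer is constant except for one jump at position $j$. It is essential
that the accuracy $\delta$ can be prescribed independently of the penalty.

\begin{theorem}[Flatness]\label{t:flat}
Let $\Psi_1,\dots,\Psi_m$ be penalties, let $N\geq1$, and let
$\delta\in\left]0,1\right]$. There is $M$ with the following property. For every
$\theta\in\left]0,1\right]$ and every $\theta$-ladder of length $M$, there exist an
interval $J$, points $w_1,\dots,w_N$ of the ladder, functionals
$b_0,\dots,b_N\in\conv\{a_1,\dots,a_M\}$, and measures $\mu_{r,j}\in\PC$ such that,
with $h=h_J$ and $e_j=b_j-b_{j-1}$, the following hold for $1\leq r\leq m$ and
$1\leq j\leq N$:
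\begin{enumerate}
\item $h(w_j)=0$, $e_j(w_j)=\theta$, and $e_k(w_j)=0$ for $k\neq j$.
\item $e_1+\dots+e_N\geq\theta-2h$ on $\FF$.
\item $\mu_{r,j}\in\Argmin^\delta(h+\Psi_r)$.
\item $\sum_{k\neq j}\mu_{r,j}(\abs{e_k})\leq\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $C=1+\max_r\inf_{\mu\in\PC}\big(\mu(\norm\cdot+1)+\Psi_r(\mu)\big)$, and fix
integers $\sigma\geq10C^2N^2/\delta^2$ and $d\geq2mC/\delta$. Choose $Q$ so that
every coloring of the triples of $\{2,\dots,Q\}$ with at most $(2\sigma C+2)^{2m}$
colors has a homogeneous set of size $(N+1)\sigma+N$. Set $M=Q^d-1$. None of these
numbers depends on the ladder, which we now fix.

\emph{Step 1: an interval on which the optimal values are almost constant.}
Let $V_r(I)=\inf(h_I+\Psi_r)\in[0,C-1]$. This number cannot decrease when $I$
shrinks. Divide $\{0,\dots,M\}$ into $Q$ equal intervals, and repeat the division
until singletons are reached; this gives a tree of depth $d$. Some interval $I$ of
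the tree has children $I_1<\dots<I_Q$ such that
\[
V_r(I_q)\leq V_r(I)+\delta/2\quad\text{for all $r$ and $q$.}
\]
Indeed, we could otherwise descend $d$ times from the root and increase
$\sum_rV_r$ by more than $\delta/2$ each time, reaching a value above $mC$.
Therefore, there are $\nu_{r,q}\in\PC$ with
\begin{equation}\label{e:nu}
\nu_{r,q}(h_{I_q})+\Psi_r(\nu_{r,q})\leq V_r(I)+\delta\leq C.
\end{equation}

\emph{Step 2: equalization of correlations.}
For distinct $p,q\in\{2,\dots,Q\}$, set $c_p=a_{\min I_p}$, and let $\xi_{p,q}=c_p$
if $p<q$ and $\xi_{p,q}=c_p-\theta$ if $p>q$. By \eqref{e:hI},
$\abs{\xi_{p,q}}\leq h_{I_q}$. With the convention $0/0=0$, \eqref{e:nu} gives
\[
\Gamma_r(p,p';q)=\int\frac{\xi_{p,q}\,\xi_{p',q}}{h_{I_q}}\,\mathrm d\nu_{r,q}
\in[-C,C]\qquad(p,p'\neq q).
\]
Color each triple $p<p'<p''$ by the $2m$ integers
$\lfloor\sigma\Gamma_r(p,p';p'')\rfloor$ and
$\lfloor\sigma\Gamma_r(p',p'';p)\rfloor$. Take a homogeneous set of size
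$(N+1)\sigma+N$ and list it as
\[
D_0<q_1<D_1<\dots<q_N<D_N,
\]
where each block $D_k$ has $\sigma$ elements. Define
\[
b_k=\frac1\sigma\sum_{p\in D_k}c_p,\quad
w_j=v_{\min I_{q_j}},\quad\mu_{r,j}=\nu_{r,q_j},\quad
J=\{\min I_{q_1},\dots,\max I_{q_N}\}.
\]

\emph{Step 3: verification.}
(i): The index of $w_j$ is in $J$, and $b_k(w_j)$ equals $\theta$ if $k\geq j$ and
$0$ otherwise.

(ii): By \eqref{e:hI}, $\abs{b_0}\leq h$ and $\abs{b_N-\theta}\leq h$.

(iii): Since $I_{q_j}\subset J\subset I$, we have $h\leq h_{I_{q_j}}$ and
$V_r(I)\leq V_r(J)$. Now use \eqref{e:nu}.

(iv): Let $k\neq j$ and $q=q_j$. The blocks $D_{k-1}$ and $D_k$ lie on the same side
of $q$. Hence $e_k=\sigma^{-1}\sum_p\omega_p\xi_{p,q}$, where $p$ ranges over
$D_{k-1}\cup D_k$, $\omega_p=\pm1$, and $\sum_p\omega_p=0$. By homogeneity, there is
$\gamma$ with $\abs\gamma\leq C+1$ such that
$\abs{\Gamma_r(p,p';q)-\gamma}\leq1/\sigma$ for all distinct $p,p'$ in these blocks.
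Separating the diagonal terms, we obtain
\[
\int\frac{e_k^2}{h_{I_q}}\,\mathrm d\nu_{r,q}
=\frac1{\sigma^2}\sum_{p,p'}\omega_p\omega_{p'}\big(\Gamma_r(p,p';q)-\gamma\big)
\leq\frac{2(2C+1)}\sigma+\frac4\sigma\leq\frac{10C}\sigma .
\]
Since $e_k$ vanishes wherever $h_{I_q}$ does, the Cauchy--Schwarz inequality and
\eqref{e:nu} yield $\nu_{r,q}(\abs{e_k})\leq C\sqrt{10/\sigma}\leq\delta/N$.
\end{proof}

\begin{remark}
The use of Ramsey's theorem on threshold functions to defeat a whole class of
learners is inspired by the lower bounds for private learning \cite{ALMM} and for
PAC-Bayes bounds \cite{LM}. The block averages in Step~2 are a finite substitute for
Ryll-Nardzewski's theorem that spreadable sequences are exchangeable \cite{RN}.
\end{remark}

\section{Learning via regularization}\label{s:4}

\subsection{Consistency theorems}

\begin{definition}
A \emph{problem} consists of a probability space $(\ZC,P)$ and a measurable function
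$\ell\colon\ZC\times\FF\to[0,+\infty[$ such that $\ell(\cdot,0)$ is integrable and,
for some $L$, every $\ell(z,\cdot)$ is convex and $L$-Lipschitz. It is
\emph{normalized} if $L=1$ and \emph{finite} if $\ZC$ is finite. A
\emph{$\delta$-rule} for a regularizer $G$ is a measurable function $u_n$ of
$(Z_1,\dots,Z_n)$ with values in $\Argmin^\delta(R_n+G)$.
\end{definition}

Minimizers need not exist or be unique. We therefore let the tolerance tend to zero
and, in all negative results, we allow ties to be broken in the most favorable way.
These results apply in particular to every selection of exact minimizers.

\begin{definition}\
\begin{enumerate}
\item A sequence $(G_n)$ of regularizers is \emph{universally consistent} if, for
every problem and all positive numbers $(\delta_n)$, there are $\delta_n$-rules $u_n$
for $G_n$ such that $R(u_n)\to\inf R(\FF)$ in probability.
\item Let $K\subset\FF$ be nonempty, bounded, and convex. The \emph{lower excess risk}
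of a penalty $\Psi$ and the \emph{upper excess risk} of a regularizer $G$ on $K$ are
\begin{align}
\lowE_n(\Psi)&=\sup_{\delta>0}\,\sup\Big(\EE\inf\big\{R(\bar\mu)\;\big|\;
\mu\in\Argmin^\delta(R_n+\Psi)\big\}-\inf R(K)\Big),\\
\upE_n(G)&=\inf_{\delta>0}\,\sup\big(\EE R(u_n)-\inf R(K)\big).
\end{align}
The inner supremum is over finite normalized problems in the first line, and over all
normalized problems and all $\delta$-rules for $G$ in the second.
\end{enumerate}
\end{definition}

We have $\lowE_n(G)\leq\upE_n(G)$. Since $R(\bar\mu)\leq\mu(R)$, a lower bound for the
barycenter also holds for a random draw from $\mu$. The first main result identifies
the spaces in which regularization works.

\begin{theorem}\label{t:main}
Let $K=B(1)$. Then the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\FF$ is superreflexive.
\item[\rm(b)] There exist $q\in[2,+\infty[$ and an equivalent norm $\norm\cdot_\circ$
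such that, for every problem and every $n^{-2}$-rule $u_n$ for
$n^{-1/q}\norm\cdot_\circ^q$,
\[
(\forall u\in\FF)\quad\EE R(u_n)\leq R(u)+C(1+\norm u^q)\,n^{-1/q},
\]
where $C$ depends only on $\FF$ and on the Lipschitz constant $L$.
\item[\rm(c)] There exist a regularizer $G$, bounded on bounded sets, and positive
numbers $\lambda_n\to0$ such that $(\lambda_nG)$ is universally consistent.
\item[\rm(d)] There exist $n\geq1$ and a penalty $\Psi$ such that $\lowE_n(\Psi)<1/4$.
\end{enumerate}
\end{theorem}

The sufficiency of (a) follows from known stability arguments \cite{BE,SSSS,CSV}. Its
necessity is the new part, and it is contained in two more precise statements.

\begin{theorem}[Failure of all penalties]\label{t:fail}
Let $K$ be a convex set containing $\theta$-ladders of every length, let $n\geq1$, and
let $\eta\in\left]0,1\right[$. There is $\delta>0$, depending only on $n$ and $\eta$,
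such that the following hold:
\begin{enumerate}
\item Let $\Psi_1,\dots,\Psi_m$ be penalties. There is a finite normalized problem with
$\inf R(K)\leq\eta$ such that, with probability at least $1-\eta$,
\[
(\forall r\leq m)\big(\forall\mu\in\Argmin^\delta(R_n+\Psi_r)\big)\quad
R(\bar\mu)\geq\theta/4-\eta .
\]
\item Let $G$ be a regularizer that is bounded on $K$, with $G(0)=0$ and
$\inf_{\norm u\geq t}G(u)>0$ for every $t>0$. There is a finite normalized problem with
$\inf R(K)\leq\eta$ such that, with probability at least $1-\eta$,
\[
(\forall\lambda>0)\big(\forall u\in\Argmin^{\delta/2}(R_n+\lambda G)\big)\quad
R(u)\geq\theta/4-\eta .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Inconsistency for a fixed distribution]\label{t:fixed}
Suppose that $\FF$ is not superreflexive, and let $(G_n)$ be regularizers that tend to
$0$ uniformly on bounded sets. Then there exist a problem, integers $n_1<n_2<\cdots$,
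and positive numbers $(\delta_k)$ such that, almost surely, for all large $k$,
\[
\big(\forall u\in\Argmin^{\delta_k}(R_{n_k}+G_{n_k})\big)\quad R(u)\geq R(0)+1/32 .
\]
\end{theorem}

The second main result concerns individual regularizers. No convexity or continuity is
assumed of them, and $\FF$ is arbitrary.

\begin{theorem}\label{t:reg}
Let $K$ be bounded and convex, and let $G$ be a regularizer with $\dom G\subset K$. Then
\begin{equation}
\max\Big\{\bias(G),\frac{\kappa(2G)}8\Big\}\leq\inf_{n\geq1}\lowE_n(G)
\leq\varlimsup_{n\to+\infty}\upE_n(G)\leq\bias(G)+2\kappa(G).
\end{equation}
\end{theorem}

\begin{corollary}\label{c:reg}
In Theorem~\ref{t:reg}, suppose that $G$ is bounded on $K$. Then the following are
equivalent:
\begin{enumerate}
\item[\rm(a)] $\upE_n(\lambda_nG)\to0$ for some positive sequence $\lambda_n\to0$.
\item[\rm(b)] $\lowE_n(\lambda_nG)\to0$ for some positive sequence $\lambda_n\to0$.
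\item[\rm(c)] $\kappa(\lambda G)=0$ for every $\lambda>0$.
\end{enumerate}
If $G$ is convex and Lipschitz on $K$, they hold if and only if, for every
$\varepsilon>0$, \eqref{e:jensen} is satisfied for some $N$ and $\delta>0$.
\end{corollary}

\begin{remark}
We relate these results to earlier work.
\begin{enumerate}
\item Let $(E_k)$ be increasing finite-dimensional subspaces with dense union in James'
nonreflexive space of type $2$ \cite{James78}, and let $\FF$ be the $l^2$-sum of their
duals. Then $\FF$ is reflexive and $\FF^*$ has type $2$, so the hypotheses made on the
space in \cite{CSV} hold with the best exponent. Yet $\FF$ is not superreflexive, and
Theorem~\ref{t:fixed} applies to it.
\item If some penalty satisfies Theorem~\ref{t:main}(d), then so does a multiple of a
power of an equivalent uniformly convex norm. In this sense the totally convex
regularizers of \cite{CSV} form a complete class. For a given $G$, total convexity is
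not necessary: on the ball of a Hilbert space, the squared distance to a
finite-dimensional subspace satisfies \eqref{e:jensen}.
\item In view of \cite{ST,SST}, regularization learns from independent data in exactly
the spaces in which learning from adversarial data is possible.
\item The result of \cite{LM} shows that PAC-Bayes \emph{bounds} can be vacuous for a
learnable class. Theorem~\ref{t:fail} shows that Gibbs posteriors and their means can
themselves have large risk, whatever the prior and the temperature.
\end{enumerate}
\end{remark}

\begin{remark}
The scope of the theorems is as follows.
\begin{enumerate}
\item The loss in Theorem~\ref{t:fail} is the absolute deviation
$\abs{y-\Phi(x)^*u}_{\mathsf Y}$ in a finite-dimensional normed space $\mathsf Y$; see
\eqref{e:loss}. The dimension of $\mathsf Y$ depends on $n$ and on the penalties. As
noted in the Introduction, superreflexivity is not necessary for scalar outputs.
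\item Boundedness cannot be dropped from Theorem~\ref{t:main}(c), because slowly growing
finite sieves are universally consistent in every separable space. By (d), they have no
uniform guarantee outside superreflexive spaces.
\item We do not determine the best exponent attainable by regularization in a given
superreflexive space.
\end{enumerate}
\end{remark}

\begin{example}[A learnable model that no penalty learns]\label{x:mono}
Let $\FF$ be the space of convergent sequences with the supremum norm, and let $K$ be
the set of nondecreasing sequences with values in $[0,1]$. The step sequences and the
coordinate functionals form $1$-ladders of every length. By Theorem~\ref{t:fail},
$\lowE_n(\Psi)\geq1/4$ for every $n$ and every penalty $\Psi$. On the other hand,
Proposition~\ref{p:avg} gives an estimator whose excess risk on $K$ is $O(n^{-1/6})$,
uniformly over all normalized problems.
\end{example}

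\subsection{Proofs of the main results}

The lower bounds share one sampling device, in which the sample leaves exactly one
direction unpenalized. Overfitting along an unpenalized direction is the mechanism of
the examples in \cite{SSSS,Feld}, and a similar indexing by subsets appears in \cite{DS}.

\begin{notation}\label{n:sets}
Given integers $T>n\geq1$, let $P_T$ be the uniform distribution on $\{1,\dots,T\}$, let
$\SC$ be the set of $n$-element subsets of $\{1,\dots,T\}$, and let $N\geq T$ be the
cardinality of $\SC$. We identify $\SC$ with $\{1,\dots,N\}$. For functionals
$(e_S)_{S\in\SC}$ of norm at most $2$, set
\begin{equation}\label{e:s}
s(z,u)=\frac12\max_{S\not\ni z}\abs{e_S(u)},\qquad
\bar s(u)=\frac1n\sum_{i=1}^ns(Z_i,u).
\end{equation}
Then $s(z,\cdot)\in\HH$. With probability at least $1-n^2/T$, the sample points are
distinct. In that case $S_0=\{Z_1,\dots,Z_n\}$ is the only member of $\SC$ that contains
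all of them. Consequently,
\begin{equation}\label{e:device}
\max_{i\leq n}s(Z_i,\cdot)=\frac12\max_{S\neq S_0}\abs{e_S},\quad
\sum_{S\neq S_0}\abs{e_S}\leq2nN\bar s,\quad
\int s(z,\cdot)P_T(\mathrm dz)\geq\Big(1-\frac nT\Big)\frac{\abs{e_{S_0}}}2 .
\end{equation}
\end{notation}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{t:fail}]
Use Notation~\ref{n:sets} with $T=\lceil n^2/\eta\rceil$, and set $\delta=\eta/(4nN)$.

(i): Apply Theorem~\ref{t:flat} to $2\Psi_1,\dots,2\Psi_m$ and a ladder in $K$. This
gives $h$, $(e_S)$, $(w_S)$, and $(\mu_{r,S})$. Take $P=P_T$ and
\begin{equation}\label{e:loss}
\ell(z,u)=\frac{h(u)+s(z,u)}2 .
\end{equation}
At the mean of the points $w_S$, which is in $K$, we have $h=0$ and $e_S=\theta/N$ for
every $S$. Thus $\inf R(K)\leq1/(4N)\leq\eta$.

Suppose that the sample points are distinct, and let
$\mu\in\Argmin^\delta(R_n+\Psi_r)$. Compare $\mu$ with $\mu_{r,S_0}$. By
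Theorem~\ref{t:flat}(iii)--(iv) and \eqref{e:device},
\[
\mu(h)+2\Psi_r(\mu)+\mu(\bar s)\leq\inf(h+2\Psi_r)+\delta+\delta/2+2\delta .
\]
Hence $\bar s(\bar\mu)\leq\mu(\bar s)\leq4\delta$, and so
$\sum_{S\neq S_0}\abs{e_S(\bar\mu)}\leq8nN\delta=2\eta$. Theorem~\ref{t:flat}(ii) now
gives $2h(\bar\mu)+e_{S_0}(\bar\mu)\geq\theta-2\eta$. By \eqref{e:device},
\[
R(\bar\mu)\geq\frac{1-\eta}4\big(2h(\bar\mu)+\abs{e_{S_0}(\bar\mu)}\big)
\geq\frac{(1-\eta)(\theta-2\eta)}4\geq\frac\theta4-\eta .
\]

(ii): Choose $0<\lambda_-<\lambda_+$ such that $\lambda_-G\leq\delta/2$ on $K$ and
$\lambda_+G>1$ outside $B(\eta)$. Choose a finite set $\Lambda$ of positive numbers such
that every $\lambda\in[\lambda_-,\lambda_+]$ satisfies
$\lambda'\leq\lambda\leq(1+\delta/2)\lambda'$ for some $\lambda'\in\Lambda$. Take the
problem constructed in (i) for the regularizers $0$ and $\lambda'G$, $\lambda'\in\Lambda$.
By Theorem~\ref{t:flat}(ii), $R_n(0)=R(0)=h(0)/2\in[\theta/4,1/2]$. Suppose that the
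sample points are distinct and let $u\in\Argmin^{\delta/2}(R_n+\lambda G)$.

If $\lambda>\lambda_+$, then $\lambda G(u)\leq1$, so $\norm u\leq\eta$ and
$R(u)\geq R(0)-\eta$. If $\lambda<\lambda_-$, then $R_n(w_{S_0})=0$ yields
$R_n(u)\leq\delta$, and (i) applies with the regularizer $0$. In the remaining case,
\[
(R_n+\lambda'G)(u)\leq(1+\delta/2)\inf(R_n+\lambda'G)+\delta/2
\leq\inf(R_n+\lambda'G)+\delta,
\]
and (i) applies with $\lambda'G$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{t:fixed}]
We construct inductively, for $k\geq1$, positive numbers $\beta_k\leq2^{-k-4}$ and
$\delta_k$, integers $n_k$ and $T_k$, a finite set $U_k\subset\FF$, a $1$-ladder, and
functions $h_k$ and $s_k$ of the forms \eqref{e:hI} and \eqref{e:s} built on that ladder.
The problem will be $P=\bigotimes_kP_{T_k}$ and
\begin{equation}\label{e:bigloss}
\ell(z,u)=\sum_{k\geq1}\beta_k\big(h_k(u)+s_k(z_k,u)\big)+\sup_{k\geq1}s_k(z_k,u).
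\end{equation}
This loss is convex and $2$-Lipschitz, and $R(0)\leq\sum_k\beta_k\leq1/16$.

\emph{Construction of stage $k$.}
Let $\ell'$ be defined by \eqref{e:bigloss} using only the indices below $k$, with
$\ell'=0$ if $k=1$. Let $R'$ and $R'_n$ be its risk and empirical risk. Choose
$\beta_k\leq2^{-k-4}$ such that
\begin{equation}\label{e:later1}
(\forall i<k)(\forall u\in U_i)\quad\beta_k(2\norm u+1)\leq2^{-k}\delta_i .
\end{equation}
Set $\tau=\beta_k/40$ and fix $w\in\Argmin^\tau R'$. Call a sample \emph{balanced} if
$\abs{R'_n-R'}\leq\tau R'$ on $\FF$. The functions $\ell'(z,\cdot)$ are nonnegative and
finite in number, so this event has probability tending to $1$. Choose $n=n_k$, larger
than the previous sample sizes, such that this probability is at least $1-2^{-k}$ and
$G_n\leq\tau$ on $B(\norm w+8)$. Since $\inf R'\leq1/16$, balanced samples satisfy
\begin{equation}\label{e:balanced}
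R'_n(w)-\inf R'_n\leq(1+\tau)(\inf R'+\tau)-(1-\tau)\inf R'\leq2\tau .
\end{equation}
Use Notation~\ref{n:sets} with $T_k=2^{k+2}n^2$, and set $\delta_k=\tau/(nN)$.

As the sample varies, $(R'_n+G_n)/\beta_k$ ranges over a finite family of regularizers.
Let $M$ be given by Theorem~\ref{t:flat} for this family, $N$, and $\delta_k$. The
functions $\ell'(z,\cdot)$ are Lipschitz functions of the finitely many functionals of the
earlier ladders. Hence Lemma~\ref{l:far} provides a $1$-ladder of length $M$ in $B(8)$ such
that, for all $t$, $j$, and $z$,
\begin{equation}\label{e:later2}
\abs{a_t(w)}\leq\frac1{40},\qquad\ell'(z,w+v_j)\leq\ell'(z,w)+\tau,\qquad
\abs{a_t}\leq\delta_i\text{ on }U_i\quad(i<k).
\end{equation}
Theorem~\ref{t:flat} now yields $h_k$ and $(e_S)$, and hence $s_k$. Note that
$s_k(z_k,\cdot)\leq\max_t\abs{a_t}$. The measures $\mu_{r,S}$ are Dirac masses, and we let
$U_k$ be the set of their atoms.

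\emph{Behavior at sample size $n=n_k$.}
We keep the notation of stage $k$. With probability at least $1-2^{1-k}$, the sample is
balanced and its $k$th coordinates are distinct. Assume that this event occurs. Let $S_0$
be the set of these coordinates, let $\bar s$ be the sample mean of $s_k$, and set
$f=R'_n+G_n+\beta_kh_k$. By \eqref{e:bigloss},
\[
R_n+G_n\geq f+\beta_k\bar s .
\]
By Theorem~\ref{t:flat}(iii)--(iv) and \eqref{e:device}, there is $u_0\in U_k$ such that
$f(u_0)\leq\inf f+\delta_k$ and $s_k(\cdot,u_0)\leq\delta_k$ on $S_0$. Conditions
\eqref{e:later1} and \eqref{e:later2} at the later stages then show that, at each sample
point $z$,
\[
\beta_ks_k(z_k,u_0)+\sum_{i>k}\beta_i\big(h_i(u_0)+s_i(z_i,u_0)\big)
+\sup_{i\geq k}s_i(z_i,u_0)\leq3\delta_k .
\]
Thus $(R_n+G_n)(u_0)\leq\inf f+4\delta_k$, and every $u\in\Argmin^{\delta_k}(R_n+G_n)$
satisfies
\begin{equation}\label{e:key}
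f(u)+\beta_k\bar s(u)\leq\inf f+5\delta_k .
\end{equation}
This has two consequences. First, by \eqref{e:device},
$\sum_{S\neq S_0}\abs{e_S(u)}\leq10nN\delta_k/\beta_k=1/4$. Second, let $v$ be a point of
the ladder with $h_k(v)=0$. By \eqref{e:balanced}, \eqref{e:later2}, and the choice of $n$,
\[
R'_n(w+v)\leq\inf R'_n+3\tau,\qquad G_n(w+v)\leq\tau,\qquad\beta_kh_k(w+v)\leq\tau .
\]
So $\inf f\leq\inf R'_n+5\tau$. Since $\delta_k\leq\tau$, \eqref{e:key} gives
$h_k(u)\leq10\tau/\beta_k=1/4$. Theorem~\ref{t:flat}(ii) now yields
$e_{S_0}(u)\geq1-1/2-1/4=1/4$. Finally, $\ell(z,u)\geq s_k(z_k,u)$ and $n/T_k\leq1/8$, so
that
\[
R(u)\geq\frac78\cdot\frac18\geq R(0)+\frac1{32}.
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{t:main}]
(a)$\Rightarrow$(b): This is the stability argument of \cite{BE,SSSS}. Take $q$, $c$, and
$\norm\cdot_\circ$ from \eqref{e:pisier}, and set $\lambda=n^{-1/q}$. Let $J$ and $J'$ be
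the regularized objectives for two samples that differ in one point, let $v$ and $v'$ be
the corresponding values of the rule, and set $d=\norm{v-v'}$. Comparison with the
midpoint gives $2c\lambda d^q\leq J(v')-J(v)+2n^{-2}$, and likewise for $J'$. Adding the
two inequalities,
\[
4c\lambda d^q\leq2Ld/n+4n^{-2}.
\]
Thus $t=dn^{1/q}$ satisfies $4ct^q\leq2Lt+4$, and so $d\leq C_1n^{-1/q}$ with $C_1$
depending only on $c$, $q$, and $L$. Let $u_n^{i}$ be the value of the rule when $Z_i$ is
replaced by an independent copy. Then
$\EE R(u_n)=\EE\,\ell(Z_i,u_n^{i})\leq\EE\,\ell(Z_i,u_n)+LC_1n^{-1/q}$. Average over $i$
and use $R_n(u_n)\leq R_n(u)+\lambda\norm u_\circ^q+n^{-2}$.

(b)$\Rightarrow$(c) and (b)$\Rightarrow$(d): For a continuous regularizer, $\delta$-rules
exist for every $\delta>0$: select the first $\delta$-minimizer in a dense sequence. By
(b), such rules with $\delta\leq n^{-2}$ satisfy $\EE R(u_n)\to\inf R(\FF)$, which gives
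(c). They also show that $\lowE_n(n^{-1/q}\norm\cdot_\circ^q)\leq2Cn^{-1/q}$.

(c)$\Rightarrow$(a): Apply Theorem~\ref{t:fixed} to $G_n=\lambda_nG$.

(d)$\Rightarrow$(a): Suppose that $\FF$ is not superreflexive. Since $R\geq0$, James'
theorem and Theorem~\ref{t:fail}(i) give $\lowE_n(\Psi)\geq(1-\eta)(\theta/4-\eta)-\eta$.
Let $\theta\to1$ and $\eta\to0$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{t:reg}]
Fix $\rho>0$ such that $K\subset B(\rho)$.

\emph{Upper bound.}
Let $\varepsilon>\kappa(G)$. There are $\delta>0$ and $N$ such that, for every $h\in\HH$,
the set $\Argmin^\delta(h+G)$ has an $\varepsilon$-net of at most $N$ points of $K$.
Consider a normalized problem and a $\delta'$-rule $u_n$ with $\delta'\leq\delta/2$. Let
$n$ be so large that $m=\lfloor\delta n/(8\rho)\rfloor\geq1$. Draw $m$ further points, let
$\widetilde R$ be their empirical risk, and set $\Delta=\widetilde R-R_n$. Then
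$\EE R(u_n)-\EE R_n(u_n)=\EE\Delta(u_n)$. The function $R_{n+m}-R_n=m\Delta/(n+m)$ has
oscillation at most $4\rho m/n\leq\delta/2$ on $K$. Therefore
\[
u_n\in\Argmin^\delta(R_{n+m}+G),
\]
and this set does not depend on the order of the $n+m$ points. Fix these points, an
$\varepsilon$-net $A$ of the set as above, and $v_0\in A$. For every ordering,
\[
\Delta(u_n)\leq2\varepsilon+\Delta(v_0)+\sum_{v\in A}\abs{\Delta(v)-\Delta(v_0)}.
\]
Average over all orderings. The term $\Delta(v_0)$ has mean zero. Each
$\Delta(v)-\Delta(v_0)$ is the difference of the means of two samples, of sizes $m$ and
$n$, drawn without replacement from the same list of numbers in $[-2\rho,2\rho]$. Its mean
absolute value is thus at most $2\rho(m^{-1/2}+n^{-1/2})$. By exchangeability,
\[
\EE R(u_n)-\EE R_n(u_n)\leq2\varepsilon+2\rho N(m^{-1/2}+n^{-1/2}).
\]
Moreover, $R_n\in\HH$, so $\EE R_n(u_n)-\inf R(K)$ is at most the supremum in
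Definition~\ref{d:kappa} at tolerance $\delta'$. Let $\delta'\to0$, then $n\to+\infty$,
and then $\varepsilon\to\kappa(G)$.

\emph{Lower bound by the bias.}
Given $\delta>0$, take $h\in\HH$ and $u\in\Argmin^\delta(h+G)$ with
$h(u)-\inf h(K)\geq\bias(G)-\delta$. Let $t\in\left]0,1\right[$ and consider the
deterministic loss $th$. If $v\in\Argmin^\delta(th+G)$, adding the inequalities that define
$u$ and $v$ gives $(1-t)(h(u)-h(v))\leq2\delta$. Hence
$\lowE_n(G)\geq t\big(\bias(G)-\delta-2\delta/(1-t)\big)$. Let $\delta\to0$ and then $t\to1$.

\emph{Lower bound by the index.}
Let $0<\varepsilon<\kappa(2G)$ and $\eta\in\left]0,1\right[$, and use
Notation~\ref{n:sets} with $T=\lceil n^2/\eta\rceil$. Let $0<\delta<\varepsilon/4$. The
constants in $O(\delta)$ below depend only on $n$, $T$, $\varepsilon$, and $\rho$. Functions
in $\HH$ have oscillation at most $2\rho$ on $K$. By Definition~\ref{d:kappa}, the
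pigeonhole principle, and Lemma~\ref{l:bio}, there exist $h\in\HH$, points
$(v_S)_{S\in\SC}$ in $\Argmin^\delta(h+2G)$, and functionals $(e_S)_{S\in\SC}$ of norm at
most $2$ such that, for $S\neq S'$,
\[
\abs{h(v_S)-h(v_{S'})}\leq\delta,\qquad e_S(v_S)\geq\varepsilon/2-\delta,\qquad
\abs{e_S(v_{S'})}\leq\delta .
\]
Let $C$ be the convex hull of these points. Take $P=P_T$ and
\[
\ell(z,u)=\frac{h(u)+\max\{d_C(u),s(z,u)\}}2 .
\]
Suppose that the sample points are distinct and let $u\in\Argmin^\delta(R_n+G)$. Comparison
with $v_{S_0}$ gives $d_C(u)\leq4\delta$ and $\bar s(u)\leq4\delta$. Let
$w=\sum_S\alpha_Sv_S$ be a convex combination nearest to $u$. For $S\neq S_0$,
\eqref{e:device} yields
\[
\alpha_S(\varepsilon/2-\delta)-\delta\leq e_S(w)\leq\abs{e_S(u)}+8\delta=O(\delta).
\]
Hence $\norm{u-v_{S_0}}=O(\delta)$, and
$R(u)\geq h(v_{S_0})/2+(1-\eta)\varepsilon/8-O(\delta)$. At the mean of the points $v_S$, we
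have $h\leq h(v_{S_0})+\delta$, $d_C=0$, and $s\leq\rho/N+\delta\leq\rho\eta+\delta$.
Therefore
\[
R(u)-\inf R(K)\geq(1-\eta)\varepsilon/8-\rho\eta-O(\delta).
\]
This holds with probability at least $1-\eta$, and the left-hand side is always nonnegative
because $u\in K$. Let $\delta\to0$, then $\eta\to0$, and then $\varepsilon\to\kappa(2G)$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Corollary~\ref{c:reg}]
(a)$\Rightarrow$(b): We have $0\leq\lowE_n(\lambda_nG)\leq\upE_n(\lambda_nG)$.

(b)$\Rightarrow$(c): For large $n$,
$\kappa(\lambda G)\leq\kappa(2\lambda_nG)\leq8\,\lowE_n(\lambda_nG)$.

(c)$\Rightarrow$(a): For each $\lambda>0$,
$\varlimsup_n\upE_n(\lambda G)\leq\bias(\lambda G)\leq\lambda\sup G(K)$. A diagonal argument
provides $(\lambda_n)$.

The last assertion is Proposition~\ref{p:jensen}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Two extraction lemmas}

The first lemma is a finite form of a standard fact about spreading sequences \cite{BS}.

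\begin{lemma}\label{l:bio}
Let $\rho,\varepsilon,\delta>0$ and $N\geq1$. There is $Q$ such that any $Q$ points of
$B(\rho)$ at mutual distances greater than $\varepsilon$ include points $v_1,\dots,v_N$ for
which there are functionals $e_1,\dots,e_N$ of norm at most $2$ with
$e_j(v_j)\geq\varepsilon/2-\delta$ and $\abs{e_j(v_i)}\leq\delta$ for $i\neq j$.
\end{lemma}

\begin{proof}
Denote the points by $u_p$. For $p<r$, choose $g_{p,r}\in\FF^*$ of norm $1$ with
$g_{p,r}(u_r-u_p)>\varepsilon$. Divide $[-\rho,\rho]$ into finitely many intervals of length
at most $\delta$. Color each triple $p<q<r$ by the intervals containing $g_{q,r}(u_p)$,
$g_{p,r}(u_q)$, and $g_{p,q}(u_r)$, and by whether
\begin{equation}\label{e:alt}
g_{p,r}(u_r-u_q)>\varepsilon/2 .
\end{equation}
For large $Q$ there is a homogeneous set of size $2N+2$, which we relabel $0,\dots,2N+1$. If
\eqref{e:alt} fails on it, then $g_{p,r}(u_q-u_p)>\varepsilon/2$ for all its triples. After
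reversing the order and changing the signs of the functionals, we may thus assume
\eqref{e:alt}. Set $v_j=u_{2j}$ and $e_j=g_{0,2j}-g_{0,2j+1}$. For $i\neq j$, the index $2i$
has the same position relative to $\{0,2j\}$ as to $\{0,2j+1\}$, so
$\abs{e_j(v_i)}\leq\delta$. Finally, $g_{0,2j+1}(u_{2j})\leq g_{0,2j}(u_1)+\delta$, so
$e_j(v_j)\geq g_{0,2j}(u_{2j}-u_1)-\delta\geq\varepsilon/2-\delta$.
\end{proof}

\begin{lemma}\label{l:far}
Suppose that $\FF$ is not superreflexive. Let $U\subset\FF$ and $A\subset\FF^*$ be finite,
let $\eta>0$, and let $M\geq1$. Then $B(8)$ contains a $1$-ladder of length $M$ such that
$\abs{a_t(u)}\leq\eta$ and $\abs{a(v_i)}\leq\eta$ for all $u\in U$, $a\in A$, $t$, and $i$.
\end{lemma}

\begin{proof}
Take a $(1/2)$-ladder $(v'_i)$, $(a'_t)$ in $B(1)$. If it is long enough, the pigeonhole
principle gives indices $1\leq p_0<\dots<p_M$ along which each of the numbers $a'_p(u)$,
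$u\in U$, and $a(v'_p)$, $a\in A$, varies by at most $\eta/4$. Set
$a_t=(a'_{p_t}-a'_{p_0})/2$ and $v_i=4(v'_{p_i}-v'_{p_M})$. Since
$a'_{p_0}(v'_{p_i})=a'_{p_t}(v'_{p_M})=0$ for all $i$ and $t$, we have
$a_t(v_i)=2a'_{p_t}(v'_{p_i})$, which is $1$ if $t>i$ and $0$ otherwise.
\end{proof}

\subsection{Learning monotone sequences}

The estimator below averages empirical minimizers over disjoint blocks, a procedure studied
for smooth strongly convex problems in \cite{ZDW}.

\begin{proposition}\label{p:avg}
Let $\FF$ and $K$ be as in Example~\ref{x:mono}, and consider a normalized problem. Split a
sample of size $m^2$ into $m$ blocks of size $m$. On each block, use the same measurable rule
to select an $m^{-1/3}$-minimizer of the empirical risk over $K$, and let $u$ be the mean of
these $m$ points. Then $\EE R(u)\leq\inf R(K)+5m^{-1/3}$.
\end{proposition}

\begin{proof}
Let $v$ be the point computed from $Z_1,\dots,Z_m$. Set $\bar v=\EE v$ and
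$v_i=\EE(v\mid Z_i)$; these points are in $K$. By Jensen's inequality,
$R(\bar v)=\EE\,\ell(Z_i,\bar v)\leq\EE\,\ell(Z_i,v)+\EE\norm{v_i-\bar v}$. Averaging over $i$,
we get
\begin{equation}\label{e:avg}
\EE R(u)\leq\inf R(K)+m^{-1/3}+\frac1m\sum_{i=1}^m\EE\norm{v_i-\bar v}+\EE\norm{u-\bar v}.
\end{equation}
Let $k=\lceil m^{1/3}\rceil\leq2m^{1/3}$. Divide $\NN$ into at most $k$ intervals on each of
which $\bar v$ varies by at most $1/k$, and let $A$ be the set of their at most $2k$
endpoints. The value of a sequence at $+\infty$ is understood as its limit. By monotonicity,
\[
(\forall w\in K)\quad\norm{w-\bar v}\leq\frac1k
+\Big(\sum_{t\in A}\abs{w(t)-\bar v(t)}^2\Big)^{1/2}.
\]
For each $t$, $\operatorname{Var}v(t)\leq1/4$. Hence $\operatorname{Var}u(t)\leq1/(4m)$ and, by
independence and Bessel's inequality, $m^{-1}\sum_i\operatorname{Var}v_i(t)\leq1/(4m)$. Each of
the last two terms in \eqref{e:avg} is therefore at most $1/k+\sqrt{k/(2m)}\leq2m^{-1/3}$.
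\end{proof}

\end{document}
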